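\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathpazo}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\fnorm}[1]{\left\|#1\right\|_{F}}
\newcommand{\inner}[2]{\left\langle#1, #2\right\rangle}
\newcommand{\sr}[1]{\operatorname{sr}\left(#1\right)}
\newcommand{\sparsestcut}{\textsc{Sparsest Cut}}

\title{Embedding $\ell_2^2$ metrics of low stable rank\\ by the distance to a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

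\begin{document}
\maketitle

\begin{abstract}
Deshpande, Harsha and Venkat proved that points $x_1,\dotsc,x_n$ obeying the $\ell_2^2$ triangle inequalities embed into $\ell_2$, and so into $\ell_1$, with average distortion at most $\sr{M}$, the stable rank of the matrix of their pairwise differences. We give a simpler proof, with the same constant: one of the $n$ maps $x_i\mapsto\norm{x_i-x_k}_2^2$ already works. These maps are contractions by hypothesis, and the distortion bound takes only an expansion of squares and the inequality $2ab\le a^2+b^2$. No singular vectors are used. As a consequence, their guarantee for \sparsestcut{} on low threshold-rank graphs is achieved by the best ball in the SDP metric. We also deduce from known integrality gaps that the bound $\sr{M}$ is tight, so it cannot be replaced by $O(\sqrt{\sr{M}})$.
\end{abstract}

\section{Introduction}
Many approximation algorithms for cut problems first compute a metric on the vertices and then map it into $\ell_1$, where it decomposes into cuts. The approximation factor is governed by how much distance the map loses. This note is about one such map, for $\ell_2^2$ metrics that are close to being low-dimensional.

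The motivating problem is \sparsestcut. Its input is a cost graph $C$ and a demand graph $D$ on the vertices $[n]$, with weights $c_{ij},d_{ij}\ge 0$. The goal is to find the least value $\Phi^*$ of
\[
\Phi(S):=\frac{\sum_{i<j}c_{ij}\abs{\indic_S(i)-\indic_S(j)}}{\sum_{i<j}d_{ij}\abs{\indic_S(i)-\indic_S(j)}}
\]
over sets $S\subseteq[n]$ for which the denominator is positive. The standard semidefinite relaxation (SDP), of value $\Phi_{SDP}\le\Phi^*$, returns vectors $x_1,\dotsc,x_n\in\R^d$ that obey the \emph{$\ell_2^2$ triangle inequalities}
\begin{equation}\label{eq:triangle}
\norm{x_i-x_k}_2^2\le\norm{x_i-x_j}_2^2+\norm{x_j-x_k}_2^2\qquad\forall\, i,j,k\in[n].
\end{equation}
A theorem of Goemans (see \cite[Appendix B]{MM}) embeds such points into $\ell_2$ with distortion $\sqrt d$. On low threshold-rank graphs, however, the SDP solution is only known to be near a low-dimensional subspace \cite{GS}. Deshpande, Harsha and Venkat \cite{DHV} handled this case by measuring dimension as follows.

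\begin{definition}[Stable rank]
Let $x_1,\dotsc,x_n\in\R^d$ be not all equal. Their \emph{difference matrix} $M$ has one column $x_i-x_j$ for each pair $i<j$. Its \emph{stable rank} is $\sr{M}:=\fnorm{M}^2/\norm{M}_2^2$.
\end{definition}

\begin{theorem}[{Deshpande, Harsha and Venkat \cite[Theorem 1.3]{DHV}}]\label{thm:dhv}
If $x_1,\dotsc,x_n$ satisfy \eqref{eq:triangle}, then some map $h$ into $\ell_2$ satisfies $\norm{h(x_i)-h(x_j)}_2\le\norm{x_i-x_j}_2^2$ for all $i,j$, and
\[
\sum_{i<j}\norm{h(x_i)-h(x_j)}_2\ \ge\ \frac{1}{\sr{M}}\sum_{i<j}\norm{x_i-x_j}_2^2 .
\]
\end{theorem}

\subsection{Our Results}
We show that $h$ can be taken to be the distance to one of the given points. Throughout, write
\[
f_k(i):=\norm{x_i-x_k}_2^2 .
\]

\begin{theorem}[One point suffices]\label{thm:main}
If $x_1,\dotsc,x_n$ satisfy \eqref{eq:triangle}, then there is a $k\in[n]$ such that
\begin{align*}
\abs{f_k(i)-f_k(j)}&\le\norm{x_i-x_j}_2^2\qquad\forall\, i,j\in[n],\\
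\text{and}\qquad\sum_{i<j}\abs{f_k(i)-f_k(j)}&\ge\frac{1}{\sr{M}}\sum_{i<j}\norm{x_i-x_j}_2^2 .
\end{align*}
\end{theorem}

The real line lies isometrically in both $\ell_2$ and $\ell_1$, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:dhv}. The whole proof is the few lines that open Section~\ref{sec:proof}, and it relies on no other result.

\paragraph{Comparison with the earlier proofs:}
Two proofs appear in \cite{DHV}. Both start from the top singular value $\sigma_1$ of $M$ and its left and right singular vectors $u,v$. Both also use the inequality $\abs{\inner{x_i-x_j}{x_k-x_l}}\le\norm{x_i-x_j}_2^2$ of Deshpande and Venkat \cite{DV}. The first turns $v$ into a probability distribution on pairs, embeds by the square root of the resulting second-moment matrix, and applies Jensen's inequality. The second \cite[Theorem 3.1]{DHV} is already short, and is the simplest previous proof we know. It uses the map $x_i\mapsto\sigma_1\inner{x_i}{u}/\norm{v}_1$. Contraction is proved by expanding $\sigma_1u=Mv$ and applying the inequality of \cite{DV} to each term, and the distortion is computed from $M^Tu=\sigma_1v$.

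Our proof dispenses with the singular vectors, the normalization and the lemma of \cite{DV}. There is no embedding to construct, and contraction is the hypothesis \eqref{eq:triangle} itself. What remains is a single estimate, valid for arbitrary Euclidean points, that bounds $\norm{M}_2^2$ by the row sums of $M^TM$. This way of bounding a norm is the classical Schur test \cite{Schur}, which we carry out in full. In hindsight, identity \eqref{eq:identity} below shows that the second map of \cite{DHV} is, up to a shift, a convex combination of the maps $\pm f_k$. So Theorem~\ref{thm:main} can also be extracted from that proof by convexity. Our point is that going directly to $f_k$ makes the construction unnecessary.

\medskip
With weights inserted, the same lines recover the approximation guarantee of \cite[Theorem 1.4]{DHV}, now with a rounding that only examines balls. Here $\lambda_r(C,D)$ is the $r$-th smallest generalized eigenvalue, defined in Section~\ref{sec:prelims}.

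\begin{theorem}[Ball rounding]\label{thm:cut}
Let $0<\delta<1$ and suppose that $\lambda_r(C,D)\ge\Phi_{SDP}/(1-\delta)$. For any optimal SDP solution, one of the at most $n^2$ balls $B(k,t):=\{i: \norm{x_i-x_k}_2^2\le t\}$ has $\Phi(B(k,t))\le (r/\delta)\,\Phi_{SDP}$.
\end{theorem}

Finally, \cite{DHV} asked whether $\sr{M}$ in Theorem~\ref{thm:dhv} can be lowered to $\sqrt{\sr{M}}$. It cannot. This is an easy consequence of known lower bounds, though we have not seen it recorded.

\begin{theorem}[Tightness]\label{thm:tight}
For all $s>1$ and $\epsilon>0$, there is a finite point set satisfying \eqref{eq:triangle}, with $\sr{M}\le s$, on which every contraction into $\ell_1$ or $\ell_2$ has average distortion at least $s-\epsilon$.
\end{theorem}

\subsection{Related work}
Without any assumption on dimension, $n$-point $\ell_2^2$ metrics embed into $\ell_1$ with distortion $O(\sqrt{\log n})$. This is due to Arora, Rao and Vazirani \cite{ARV} for average distortion, and to Chang, Naor and Ren \cite{CNR} in the worst case. Devanur, Khot, Saket and Vishnoi \cite{DKSV} showed that the average distortion is unbounded, and Kane and Meka \cite{KM} raised the lower bound to $\exp(\Omega(\sqrt{\log\log n}))$. A recent preprint \cite{OAI} reports a lower bound within a power of $\log\log n$ of $\sqrt{\log n}$. Theorem~\ref{thm:tight} needs only unboundedness.

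For low threshold-rank graphs, Guruswami and Sinop \cite{GS} obtained approximation factors independent of $r$ from the Lasserre hierarchy. Using just the basic SDP, Deshpande and Venkat \cite{DV} obtained $O(r/\delta^2)$ by projecting onto the best direction $x_k-x_l$. The sums in \eqref{eq:rows} below measure exactly these projections, so our argument is close to theirs as well as to \cite{DHV}.

Rabani and Venkat \cite{RV} used the chaining method of \cite{ARV} to get average distortion $O_\eta(\sqrt r)$ when an $r$-dimensional subspace captures an $\eta$ fraction of $\fnorm{M}^2$. For constant $\eta$ and large $r$, this improves on the bound $r/\eta$ given by Theorem~\ref{thm:dhv}. It is consistent with Theorem~\ref{thm:tight}, whose examples have $r=1$ and $\eta=1/s$.

The maps $f_k$ are the coordinates of Fr\'echet's classical embedding into $\ell_\infty$. Passing from a map into the line to its best threshold cut is also standard; see \cite{LLR}.

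\section{Preliminaries and Notation}\label{sec:prelims}

\paragraph*{Matrices:}
The spectral norm $\norm{M}_2=\norm{M^T}_2$ is the maximum of $\norm{Mv}_2$ over unit vectors $v$. The squared Frobenius norm $\fnorm{M}^2$ is the sum of the squared lengths of the columns. For the difference matrix, therefore,
\begin{equation}\label{eq:sr}
\norm{M}_2^2=\frac{1}{\sr{M}}\sum_{i<j}\norm{x_i-x_j}_2^2 .
\end{equation}

\paragraph*{Embeddings:}
A map $h$ from points satisfying \eqref{eq:triangle} into a normed space is a \emph{contraction} if $\norm{h(x_i)-h(x_j)}\le\norm{x_i-x_j}_2^2$ for all $i,j$. Its \emph{average distortion} is then the ratio of $\sum_{i<j}\norm{x_i-x_j}_2^2$ to $\sum_{i<j}\norm{h(x_i)-h(x_j)}$.

\paragraph*{\sparsestcut{} SDP:}
The value $\Phi_{SDP}$ is the minimum of $\sum_{i<j}c_{ij}\norm{x_i-x_j}_2^2$ subject to \eqref{eq:triangle} and $\sum_{i<j}d_{ij}\norm{x_i-x_j}_2^2=1$. Given a solution, $M_D$ denotes the matrix with columns $\sqrt{d_{ij}}\,(x_i-x_j)$ for $i<j$. Thus $\fnorm{M_D}^2=1$ and $\sr{M_D}=1/\norm{M_D}_2^2$.

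\paragraph*{Laplacians and generalized eigenvalues:}
The Laplacian $L_C$ is the symmetric matrix with $w^TL_Cw=\sum_{i<j}c_{ij}(w_i-w_j)^2$, and $L_D$ is defined likewise. For $1\le r\le\operatorname{rank}(L_D)$, we take the Courant--Fischer definition of $\lambda_r=\lambda_r(C,D)$. It is the largest $\lambda$ such that $w^TL_Cw\ge\lambda\, w^TL_Dw$ holds on some subspace of $\R^n$ of codimension at most $r-1$.

\section{Embedding by the distance to a single point}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $f_k$ is a contraction by \eqref{eq:triangle}. Let $T:=\max_k\sum_{i<j}\abs{f_k(i)-f_k(j)}$. By \eqref{eq:sr}, we have to show that $\norm{M}_2^2\le T$. Expanding the squares gives
\begin{equation}\label{eq:identity}
2\inner{x_i-x_j}{x_k-x_l}=\bigl(f_l(i)-f_l(j)\bigr)-\bigl(f_k(i)-f_k(j)\bigr),
\end{equation}
and therefore
\begin{equation}\label{eq:rows}
\sum_{i<j}\abs{\inner{x_i-x_j}{x_k-x_l}}\le T\qquad\forall\, k,l .
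\end{equation}
Hence, for every unit vector $v=(v_{kl})_{k<l}$,
\begin{align*}
\norm{Mv}_2^2&=\sum_{k<l}\sum_{i<j}v_{kl}v_{ij}\inner{x_i-x_j}{x_k-x_l}\\
&\le\sum_{k<l}v_{kl}^2\sum_{i<j}\abs{\inner{x_i-x_j}{x_k-x_l}}
&&[\text{By $2\abs{v_{kl}v_{ij}}\le v_{kl}^2+v_{ij}^2$ and symmetry}]\\
&\le T.&&[\text{By \eqref{eq:rows}}]\qedhere
\end{align*}
\end{proof}

\subsection{Application to \sparsestcut{} on low threshold-rank graphs}

We need the observation of Guruswami and Sinop that the eigenvalue condition forces the SDP solution to be approximately low-dimensional. The following form of it has a direct proof.

\begin{prop}[{cf.\ \cite[Theorem 3.3]{GS}}]\label{prop:gs}
If $\lambda_r\ge\Phi_{SDP}/(1-\delta)>0$, then every optimal SDP solution has $\sr{M_D}\le r/\delta$.
\end{prop}

\begin{proof}
For $u\in\R^d$, let $w_u:=(\inner{x_i}{u})_{i\in[n]}$, so that $w_u^TL_Dw_u=\norm{M_D^Tu}_2^2$. As $u$ runs over any orthonormal basis of $\R^d$, the numbers $w_u^TL_Dw_u$ add up to $1$, and the nonnegative numbers $w_u^TL_Cw_u$ add up to $\Phi_{SDP}$.

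Let $W$ be the subspace in the definition of $\lambda_r$. The subspace $U:=\{u:w_u\in W\}$ has codimension at most $r-1$ in $\R^d$. Choose an orthonormal basis made of vectors from $U$ and $U^\perp$. Those in $U$ contribute at most $\Phi_{SDP}/\lambda_r\le1-\delta$ to the first sum. There are at most $r-1$ others, and each contributes at most $\norm{M_D}_2^2$. Hence $\delta\le(r-1)\norm{M_D}_2^2\le r/\sr{M_D}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Let $T_D:=\max_k\sum_{i<j}d_{ij}\abs{f_k(i)-f_k(j)}$. We repeat the proof of Theorem~\ref{thm:main}, this time using $2\sqrt{d_{ij}d_{kl}}\,\abs{v_{kl}v_{ij}}\le d_{ij}v_{kl}^2+d_{kl}v_{ij}^2$. For every unit vector $v$,
\begin{equation}\label{eq:weighted}
\norm{M_Dv}_2^2\ \le\ \sum_{k<l}v_{kl}^2\sum_{i<j}d_{ij}\abs{\inner{x_i-x_j}{x_k-x_l}}\ \le\ T_D ,
\end{equation}
where the last step is \eqref{eq:identity}. Thus $T_D\ge1/\sr{M_D}$. Fix a $k$ attaining $T_D$, and note that
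\[
\abs{f_k(i)-f_k(j)}=\int_0^\infty\abs{\indic_{B(k,t)}(i)-\indic_{B(k,t)}(j)}\,dt .
\]
Since $T_D>0$, some ball around $k$ separates positive demand. Let $S$ minimize $\Phi$ among such balls. The cost cut by any $B(k,t)$ is then at least $\Phi(S)$ times the demand it separates. It follows that
\begin{align*}
\Phi_{SDP}&\ge\sum_{i<j}c_{ij}\abs{f_k(i)-f_k(j)}&&[\text{Since $f_k$ is a contraction}]\\
&\ge\Phi(S)\,T_D&&[\text{By integrating over $t$}]\\
&\ge\Phi(S)/\sr{M_D}.
\end{align*}
If $\Phi_{SDP}=0$, this gives $\Phi(S)=0$. Otherwise Proposition~\ref{prop:gs} completes the proof.
\end{proof}

\begin{remark}
The first inequality in \eqref{eq:weighted} gives a pair $k<l$ with $\sum_{i<j}d_{ij}\abs{\inner{x_i-x_j}{x_k-x_l}}\ge1/\sr{M_D}$. The map $x_i\mapsto\inner{x_i}{x_k-x_l}$ is a contraction by \eqref{eq:identity}, and the algorithm of \cite{DV} tries all threshold cuts of all such maps. So that algorithm, unchanged, also achieves the factor $r/\delta$.
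\end{remark}

\section{Tightness of the stable rank bound}

The idea is to take a metric that embeds badly and give it one extra coordinate. This coordinate keeps the stable rank small, but it adds only its own share of the distance to any embedding. We use the following published lower bound, which plays no part in Section~\ref{sec:proof}.

\begin{theorem}[{\cite{DKSV}; see \cite[Corollary 1.4]{KM}}]\label{thm:gap}
For every $\gamma>0$, there are points $y_1,\dotsc,y_m$, not all equal, that satisfy the $\ell_2^2$ triangle inequalities and on which every contraction into $\ell_1$ has average distortion at least $1/\gamma$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $y_1,\dotsc,y_m$ be as in Theorem~\ref{thm:gap}, and consider the $n=2m$ points
\[
x_{a,b}:=\bigl(y_a,\sqrt2\,b\bigr),\qquad a\in[m],\ b\in\{0,1\}.
\]
Their squared distances $\norm{y_a-y_{a'}}_2^2+2\abs{b-b'}$ are sums of two semi-metrics, so \eqref{eq:triangle} holds. Let $(a,b)$ and $(a',b')$ be independent and uniform. Each sum over pairs below equals $n^2/2$ times the corresponding expectation.

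Scale the $y_a$ so that $\E\norm{y_a-y_{a'}}_2^2=s-1$. Since $\E\,[2\abs{b-b'}]=1$, the mean squared distance is $s$, and $\fnorm{M}^2=sn^2/2$. The last row of $M$ has squared length $n^2/2$. Hence $\norm{M}_2^2\ge n^2/2$ and $\sr{M}\le s$.

Now let $h$ be a contraction into $\ell_1$. For each fixed $b$, the map $y_a\mapsto h(x_{a,b})$ is also a contraction, so
\begin{align*}
\E\norm{h(x_{a,b})-h(x_{a',b'})}_1
&\le\E\norm{h(x_{a,b})-h(x_{a',b})}_1+\E\norm{h(x_{a',b})-h(x_{a',b'})}_1\\
&\le\gamma(s-1)+1.\qquad[\text{By Theorem~\ref{thm:gap} and contraction}]
\end{align*}
The average distortion of $h$ is thus at least $s/(1+\gamma(s-1))$, which exceeds $s-\epsilon$ for small $\gamma$. The same bound holds for $\ell_2$, because finite subsets of $\ell_2$ embed isometrically into $\ell_1$.
\end{proof}

\end{document}
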